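\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\seq}{\subseteq}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newenvironment{algo}[2]{\medskip\begin{mdframed}[nobreak=true]\noindent\textbf{#1} \emph{(#2).}}{\end{mdframed}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Monotone Boolean functions are harder to learn than to verify}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monotone Boolean function of $n$ variables is determined by its border, which consists of the minimal true sets and the maximal false sets.
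Verifying the function takes one membership query per border set.
A classical algorithm, going back to Gainanov (1984), learns it with $n+1$ queries per border set, and with $\cO(k\log n)$ queries per border set if all minimal true sets have size at most~$k$.
How much of this overhead is necessary has been open, the known lower bounds being logarithmic in~$n$.
In this paper, we show that a polynomial overhead is unavoidable.
Every algorithm, deterministic or randomized, needs $\Omega(\sqrt{n/\log n})$ queries per border set in the worst case.
In terms of~$k$, it needs $\Omega(k/\log^2 k)$ queries per border set once $n\geq k^{\ln k}$, so for $n$ quasi-polynomial in~$k$ the classical algorithm is optimal up to polylogarithmic factors.
The hard instances are random $k$-uniform hypergraphs of a particular density, and for these we determine the number of queries up to a constant factor.
As a function of $n$ alone, the worst-case overhead remains between $\sqrt{n/\log n}$ and~$n$, up to constants.
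\end{abstract}

\maketitle

\section{Introduction}

A function~$f$ from the subsets of $[n]\coloneqq\{1,\ldots,n\}$ to~$\{0,1\}$ is \defi{monotone} if $x\seq y$ implies $f(x)\leq f(y)$.
We call a set~$x$ \defi{true} if $f(x)=1$ and \defi{false} otherwise.
The minimal true sets and the maximal false sets together form the \defi{border} of~$f$~\cite{MT97}, and we write $s(f)$ for their total number.
They correspond to the terms of the shortest DNF and to the clauses of the shortest CNF of~$f$.
The \defi{rank} of~$f$ is the largest size of a minimal true set.

Many generation problems ask for the border of a monotone function that is accessible only through an expensive test.
In data mining, the test decides whether a set of items is infrequent in a database, and the border consists of the minimal infrequent and the maximal frequent sets~\cite{MT97,GKM03}.
In constraint solving, the test decides whether a set of constraints is unsatisfiable, and the border consists of the minimal unsatisfiable and the maximal satisfiable subsets~\cite{LPMM16}.
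The common abstraction is to \defi{learn}~$f$ from \defi{membership queries}~\cite{Ang88}: an algorithm adaptively chooses sets~$x$, is told the values~$f(x)$, and finally outputs~$f$.

The worst-case number of queries as a function of~$n$ was determined by Hansel~\cite{Han66}.
It is exponential, because the border can be exponentially large, so it is more informative to compare the number of queries with~$s(f)$.
Querying the border sets suffices to verify a correct guess for~$f$.
Conversely, changing the value of~$f$ on a single border set gives another monotone function, so an algorithm that never errs has to query all of them.
Hence $s(f)$ is exactly the cost of verifying~$f$, and the question is how much more it costs to learn~$f$.

We call a randomized algorithm \defi{$\rho$-competitive} on a class of functions if, for every~$f$ in the class, it outputs~$f$ with probability at least~$2/3$ and makes at most $\rho\cdot s(f)$ queries in expectation.
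We write $\rho(n)$ for the infimum of such~$\rho$ for the class of all monotone functions of $n$ variables, and $\rho(n,k)$ for the subclass of functions of rank at most~$k$.
Only queries are counted, and all other computation is free.
Lower bounds on these quantities apply in particular to deterministic algorithms, for which the competitive ratio was studied by Kurz~\cite{Kur14}.

\subsection{The classical algorithm}

The standard method finds the border sets one at a time.
In the following form it is known as \defi{dualize and advance}.
Take a maximal set that contains none of the minimal true sets found so far and that has not been found to be false, and query it.
If it is false, then it is a new maximal false set.
If it is true, then shrink it to a new minimal true set, trying to remove one element after the other.
When no such set is left, the border is complete.

This takes at most $n+1$ queries per border set, so $\rho(n)\leq n+1$.
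The bound goes back to Gainanov~\cite{Gai84}, and variants of the method appear in learning theory~\cite{BI95,BCG96}, in enumeration~\cite{GK99}, in data mining~\cite{GKM03} and in constraint solving~\cite{LPMM16}.
If $f$ has rank at most~$k$, then the shrinking can be done with at most $k+1$ binary searches (see~\cite{GM22}), which gives $\rho(n,k)=\cO(k\log n)$.
Much of the later work concerns the time needed to find the next set to query, which is governed by monotone dualization~\cite{FK96}, or the number of queries on average~\cite{TT02}.

Much less is known from below.
The $n$ functions that depend on a single variable have a border of size~2 each, and telling them apart takes $\Omega(\log n)$ queries.
We are not aware of any previous lower bound on~$\rho(n)$ of larger order.
In particular, it was conceivable that the cost of shrinking can be amortized over the whole run, leaving only $\cO(\log n)$ queries per border set.

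\subsection{Our results}

We show that such an amortization is impossible.
Specifically, we prove that $\rho(n)=\Omega(\sqrt{n/\log n})$, so no algorithm has a competitive ratio that is polylogarithmic in~$n$.
For functions of rank at most~$k$ our bounds approach~$k$ as the number of variables grows; see Table~\ref{tab:bounds} and Theorem~\ref{thm:main}.
If $n\geq k^{\ln k}$ and $\log n$ is polylogarithmic in~$k$, then $\rho(n,k)$ equals~$k$ up to polylogarithmic factors, so in this range the classical algorithm is essentially optimal.

\begin{table}[ht]
\caption{Number of queries per border set. The upper bounds are attained by the classical deterministic algorithm.}
\label{tab:bounds}
\centering
\begin{tabular}{lccc}
\toprule
Class of functions & Previous lower bound & New lower bound & Upper bound \\ \midrule
all & $\Omega(\log n)$ & $\Omega(\sqrt{n/\log n})$ & $n+1$ \\
rank $\leq k$, $n=\lceil k^r\rceil$, $r>1$ fixed & $\Omega(\log n)$ & $k^{r/(r+1)-o(1)}$ & $\cO(k\log n)$ \\
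rank $\leq k$, $n\geq k^{\ln k}$ & $\Omega(\log n)$ & $\Omega(k/\log^2 k)$ & $\cO(k\log n)$ \\
\bottomrule
\end{tabular}
\end{table}

The bounds apply to every algorithm for the generation problems mentioned before that uses its test as a black box.
For example, any non-constant monotone function is the infrequency test, with threshold~1, of the database whose transactions are the maximal false sets.

All of our bounds come from one family of instances, namely random $k$-uniform hypergraphs whose density is chosen so that the border is small.
For these instances we also give an algorithm that matches the lower bound up to a constant factor (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
We do not determine the order of growth of~$\rho(n)$ itself, and this algorithm shows that any improvement on the exponent~$1/2$ needs different instances.

\subsection{Outline of this paper}

Section~\ref{sec:constr} defines the random instances and estimates the size of their border (Lemma~\ref{lem:border}).
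Section~\ref{sec:lower} shows that they are hard to learn and derives the bounds in Table~\ref{tab:bounds}.
The matching algorithm is the subject of Section~\ref{sec:sweep}.

\section{The construction}
\label{sec:constr}

The idea is to start from the threshold function~$g$ whose true sets are the sets of size larger than~$k$, and to perturb it in few random places.
The border of~$g$ is large, as it consists of all sets of size~$k$ and~$k+1$.
We make a small fraction of the $k$-sets true, and we make every larger set false unless it contains one of them.
At the right density, almost every $(k+1)$-set is true but not minimal, and almost every $k$-set is false but not maximal.
The perturbation therefore removes almost the entire border, even though it changes only few values.

\subsection{Preliminaries}

Throughout Sections~\ref{sec:constr}--\ref{sec:sweep}, $k$ is a sufficiently large integer and, unless stated otherwise,
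\begin{equation}
\label{eq:range}
2k\leq n\leq e^{\sqrt{k}}.
\end{equation}
The notation $o(1)$ refers to $k\to\infty$, uniformly for all $n$ in this range.
We define
\[
N\coloneqq\binom{n}{k},\qquad K\coloneqq\ln\frac{k}{\ln k},\qquad \Lambda\coloneqq\ln\frac{n-k}{K},\qquad p\coloneqq 1-e^{-\Lambda/k}.
\]
These definitions are made so that
\begin{equation}
\label{eq:pK}
(n-k)(1-p)^k=K\qquad\text{and}\qquad e^{-K}=\frac{\ln k}{k}.
\end{equation}
From $n-k\geq k$, $1\leq K\leq\ln k$ and~\eqref{eq:range} we obtain
\begin{equation}
\label{eq:KL}
\tfrac12\ln k\leq K\leq\Lambda\leq\ln n\leq\sqrt{k}.
\end{equation}
The inequalities $y-y^2/2\leq 1-e^{-y}\leq y$ for $y\geq 0$ give
\begin{equation}
\label{eq:p}
\Big(1-\frac{1}{2\sqrt{k}}\Big)\frac{\Lambda}{k}\leq p\leq\frac{\Lambda}{k}
\qquad\text{and}\qquad pk\geq\Lambda-\frac12.
\end{equation}
We also set
\begin{equation}
\label{eq:abR}
a\coloneqq\frac{\Lambda N}{k},\qquad b\coloneqq\frac{KN}{k},\qquad \theta\coloneqq\frac{a}{a+b}=\frac{\Lambda}{\Lambda+K},\qquad R\coloneqq\Big(\frac{k}{\Lambda}\Big)^{\theta}.
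\end{equation}
The number~$a$ will be the order of the size of the border, and $R$ will be the order of the number of queries per border set.
By~\eqref{eq:KL} and $N\geq\binom{2k}{k}\geq 2^k$ we have
\begin{equation}
\label{eq:sizes}
2^k/k\leq b\leq a\leq N,\qquad \theta\geq 1/2,\qquad R\geq k^{1/4}.
\end{equation}

\subsection{Random hypergraphs and their borders}

Let $H$ be the random family of $k$-subsets of~$[n]$ that contains each $k$-set independently with probability~$p$.
We refer to the members of~$H$ as \defi{edges}.
We define $f_H(x)\coloneqq 1$ if $x$ contains an edge, and $f_H(x)\coloneqq 0$ otherwise.
This function is monotone, and its minimal true sets are the edges.
In particular, it has rank at most~$k$, and it determines~$H$.

For $j\geq 1$ we let $X_j$ be the number of false sets of size~$k+j$.
The functions~$f_H$ and~$g$ differ exactly on the edges and on the false sets of size larger than~$k$.
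We call these sets \defi{exceptional}, so the number of exceptional sets is $|H|+\sum_{j\geq 1}X_j$.

\begin{lemma}
\label{lem:false}
We have $\E X_1\leq b$ and $\sum_{j\geq 2}\E X_j\leq 2e^{-k/4}b$.
\end{lemma}

\begin{proof}
A set is false if none of its $k$-subsets is an edge, so $\E X_j=\binom{n}{k+j}(1-p)^{\binom{k+j}{k}}$.
Using~\eqref{eq:pK} we get
\[
\E X_1=N\,\frac{n-k}{k+1}\,(1-p)^{k+1}\leq\frac{KN}{k}=b.
\]
For $j\geq 1$ we have $\binom{k+j+1}{k}-\binom{k+j}{k}=\binom{k+j}{k-1}\geq k^2/2$, and therefore
\[
\E X_{j+1}\leq n(1-p)^{k^2/2}\,\E X_j=ne^{-\Lambda k/2}\,\E X_j\leq e^{\sqrt{k}-k/2}\,\E X_j\leq e^{-k/4}\,\E X_j.
\]
Summing the geometric series proves the second claim.
\end{proof}

The next lemma shows that the border of~$f_H$ is about as large as~$H$ itself.
The main point is that a $k$-set has about $K$ false supersets of size~$k+1$ on average, and so it rarely has none.

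\begin{lemma}
\label{lem:border}
We have $\E\,s(f_H)\leq 6a$.
\end{lemma}

\begin{proof}
The expected number of minimal true sets is $pN\leq a$.
We count the maximal false sets according to their size.

By Lemma~\ref{lem:false}, the expected number of false sets of size larger than~$k$ is at most~$2b$.

Now let $v$ be a $k$-set.
It is a maximal false set if and only if $v\notin H$ and, for every $i\in[n]\setminus v$, one of the $k$ sets $(v\setminus\{j\})\cup\{i\}$, $j\in v$, is an edge.
These $k(n-k)$ sets are distinct from each other and from~$v$.
Hence, by~\eqref{eq:pK}, this happens with probability
\[
(1-p)\big(1-(1-p)^k\big)^{n-k}\leq e^{-K}=\frac{\ln k}{k}.
\]
The expected number of maximal false sets of size~$k$ is therefore at most $N(\ln k)/k\leq 2b$.

A set of size~$k-1$ is a maximal false set only if all its supersets of size~$k$ are edges.
The expected number of such sets is at most $\binom{n}{k-1}p\leq Np\leq a$.
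Smaller sets are never maximal false sets, as all sets of size~$k-1$ are false.

Adding up gives $\E\,s(f_H)\leq 2a+4b\leq 6a$.
\end{proof}

Taking a random set together with the vertices that it fails to dominate is the textbook way to construct a small dominating set~\cite[Chapter~1]{AS16}.
Here it is applied to the inclusion graph between two consecutive levels of the Boolean lattice, where it yields an antichain that is almost maximal.
Small maximal antichains were studied by Kalinowski, Leck and Roberts~\cite{KLR13}, and monotone functions whose border is an antichain by Boros, Erd\H{o}s and Tur\'an~\cite{BET26}.

\section{The lower bound}
\label{sec:lower}

An algorithm that learns~$f_H$ can predict almost every answer by evaluating~$g$.
All the information that it obtains lies in the positions of the few wrong predictions within its sequence of queries.
If the sequence is short, then these positions cannot carry enough information to determine~$H$.
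The following lemma makes this precise.
It is a standard count of answer sequences in which one of the two answers is rare.

\begin{lemma}
\label{lem:count}
Let $0<t\leq q$ be real numbers, and fix a deterministic algorithm.
Among the functions that differ from~$g$ on at most $t$ sets, there are at most $(eq/t)^t$ that the algorithm outputs correctly after at most $q$ queries.
\end{lemma}

\begin{proof}
We may assume that the algorithm never repeats a query.
For a function~$f$ as in the statement, let $J(f)\seq\{1,\ldots,\lfloor q\rfloor\}$ be the set of all~$i$ for which the answer to the $i$th query differs from the value of~$g$.
We have $|J(f)|\leq t$.
Given~$J(f)$, the entire run can be reconstructed query by query, and hence so can the output~$f$.
The number of functions is therefore at most
\[
\sum_{0\leq i\leq t}\binom{\lfloor q\rfloor}{i}
\leq\Big(\frac qt\Big)^t\sum_{i\geq 0}\binom{\lfloor q\rfloor}{i}\Big(\frac tq\Big)^i
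\leq\Big(\frac qt\Big)^t\Big(1+\frac tq\Big)^q
\leq\Big(\frac{eq}{t}\Big)^t.\qedhere
\]
\end{proof}

The number of exceptional sets will enter an exponent, so we need to know it with a small relative error.
We define
\[
\varepsilon\coloneqq 1/\ln k\qquad\text{and}\qquad t\coloneqq(1+\varepsilon)(a+b).
\]
We call a hypergraph \defi{typical} if it has at least $(1-\varepsilon)a$ edges and at most $t$ exceptional sets.

\begin{lemma}
\label{lem:typical}
The hypergraph~$H$ is typical with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:p}, the binomial random variable~$|H|$ has its expectation between $(1-\varepsilon/2)a$ and~$a$, and its variance is at most~$a$.
By Chebyshev's inequality and~\eqref{eq:sizes}, it lies between $(1-\varepsilon)a$ and $(1+\varepsilon)a$ except with probability $4/(\varepsilon^2a)=o(1)$.

The variable~$X_1$ is a sum of indicator variables, one for each $(k+1)$-set.
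Two of them are independent unless the two sets have a common $k$-subset, and each $(k+1)$-set has a common $k$-subset with at most $n^2$ sets of size~$k+1$, including itself.
Hence the variance of~$X_1$ is at most $n^2\,\E X_1\leq n^2b$.
By Lemma~\ref{lem:false} and Chebyshev's inequality,
\[
\Prob\big(X_1>(1+\varepsilon/2)b\big)\leq\frac{4n^2}{\varepsilon^2b}\leq\frac{4ke^{2\sqrt{k}}}{\varepsilon^2\,2^k}=o(1).
\]
Finally, by Lemma~\ref{lem:false} and Markov's inequality, $\sum_{j\geq 2}X_j$ exceeds $\varepsilon b/2$ with probability at most $4e^{-k/4}/\varepsilon=o(1)$.
If none of these three failures occurs, then $H$ is typical.
\end{proof}

Combining the two lemmas gives the following result.
It holds even if the algorithm knows the distribution of~$H$.

\begin{theorem}
\label{thm:lower}
For every randomized algorithm, the probability that it outputs~$f_H$ after at most $aR/41$ queries is~$o(1)$, where the bound $o(1)$ does not depend on the algorithm.
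\end{theorem}

\begin{proof}
By fixing its random choices, we may assume that the algorithm is deterministic.
We set $q\coloneqq tR/(2e^3)$.
Then $q\geq aR/41$, and $q\geq t$ by~\eqref{eq:sizes}.
By Lemma~\ref{lem:count}, the number of typical hypergraphs on which the algorithm succeeds with at most $q$ queries is at most
\begin{equation}
\label{eq:many}
(eq/t)^t=\big(R/(2e^2)\big)^t.
\end{equation}

Next we bound the probability of each of them.
A fixed typical hypergraph has at least $(1-\varepsilon)a$ edges, so $H$ equals it with probability at most $p^{(1-\varepsilon)a}\leq(k/\Lambda)^{-(1-\varepsilon)a}$.
By~\eqref{eq:abR} we have
\[
(1-\varepsilon)a=\frac{1-\varepsilon}{1+\varepsilon}\,\theta t\geq(1-2\varepsilon)\theta t.
\]
Moreover, $(k/\Lambda)^{2\varepsilon\theta}\leq k^{2\varepsilon}=e^2$.
The probability of a fixed typical hypergraph is thus at most
\begin{equation}
\label{eq:each}
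(k/\Lambda)^{-(1-2\varepsilon)\theta t}\leq(e^2/R)^t.
\end{equation}

Multiplying~\eqref{eq:many} and~\eqref{eq:each} shows that the probability that $H$ is typical and the algorithm succeeds is at most $2^{-t}=o(1)$.
The theorem now follows from Lemma~\ref{lem:typical}.
\end{proof}

\subsection{Main result}

We are now ready to derive the bounds in Table~\ref{tab:bounds}.
The last part of the theorem shows that the overhead also has to grow almost linearly with the logarithm of the size of the border.

\begin{theorem}
\label{thm:main}
For all sufficiently large~$k$ and all $n$ with $2k\leq n\leq e^{\sqrt{k}}$ we have $\rho(n,k)\geq R/750$, with $R$ as in~\eqref{eq:abR}.
Furthermore, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=9mm, noitemsep, topsep=3pt]
\item We have $\rho(n)=\Omega(\sqrt{n/\log n})$.
\item For every fixed $r>1$ and all $n\geq k^r$ we have $\rho(n,k)\geq k^{r/(r+1)-o(1)}$.
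\item For all $n\geq k^{\ln k}$ we have $\rho(n,k)=\Omega(k/\log^2k)$.
\item There are no constants $0<\delta<1$ and $C>0$ for which some algorithm learns every monotone function~$f$ of $n$ variables with probability at least~$2/3$ and with $\cO\big(s(f)\,(\log 2s(f))^{1-\delta}(\log n)^C\big)$ queries in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an algorithm that is $\rho$-competitive on functions of rank at most~$k$, and run it on~$f_H$.
By Lemma~\ref{lem:border}, it makes at most $6\rho a$ queries in expectation.
By Markov's inequality, it makes more than $18\rho a$ queries with probability at most~$1/3$.
It therefore outputs~$f_H$ after at most $18\rho a$ queries with probability at least~$1/3$.
Theorem~\ref{thm:lower} implies $18\rho a>aR/41$, and so $\rho\geq R/750$.

For~(i) we take $k\coloneqq\lfloor n/2\rfloor$.
As $\theta\geq 1/2$ and $\Lambda\leq\ln n$, we have $R\geq\sqrt{k/\ln n}$, and clearly $\rho(n)\geq\rho(n,k)$.

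Adding a variable on which a function does not depend changes neither its rank nor the size of its border, so $\rho(n,k)$ is non-decreasing in~$n$.
Hence it suffices to prove (ii) and~(iii) for the smallest admissible~$n$, which satisfies~\eqref{eq:range}.

For $n=\lceil k^r\rceil$ we have $\Lambda=(r+o(1))\ln k$ and $K=(1+o(1))\ln k$.
It follows that $\theta=r/(r+1)+o(1)$ and $R=k^{r/(r+1)-o(1)}$, which proves~(ii).

For $n=\lceil k^{\ln k}\rceil$ we have $\frac12\ln^2k\leq\Lambda\leq\ln^2k$, and so $1-\theta\leq K/\Lambda\leq 2/\ln k$.
This yields
\[
R\geq\frac{k}{\Lambda}\cdot k^{-2/\ln k}\geq\frac{k}{e^2\ln^2k},
\]
which proves~(iii).

For~(iv) we again take $n=\lceil k^{\ln k}\rceil$.
By Lemma~\ref{lem:border}, we have $s(f_H)\leq 12a$ with probability at least~$1/2$.
As $a\leq N\leq n^k$, in this case $\log 2s(f_H)=\cO(k\log^2k)$.
On each such function, an algorithm as in~(iv) makes at most $q'$ queries in expectation, where $q'=ak^{1-\delta}(\log k)^{\cO(1)}$.
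It thus outputs~$f_H$ after at most $3q'$ queries with probability at least $\frac12\cdot\frac13$.
For large~$k$ we have $3q'\leq aR/41$, contradicting Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Comparison to the usual counting bound}

The usual counting bound charges every query with one bit of information.
It gives only a logarithmic ratio for our instances, as the entropy of~$H$ is $\cO(a\log k)$.
Lemma~\ref{lem:count} uses instead that $q$ queries yield at most $t\log_2(eq/t)$ bits, no matter how they are chosen.
The number of queries per exceptional set is therefore exponential, rather than linear, in the entropy per exceptional set.

This also explains the exponent~$\theta$.
The entropy comes from the edges alone, at a rate of about $\log_2(k/\Lambda)$ bits per edge.
However, it can reach the algorithm through edges as well as through false $(k+1)$-sets, and the edges make up roughly a $\theta$-fraction of these two kinds of sets.
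For $n=2k$ the two kinds are about equally numerous, which produces the square root.
For larger~$n$ the edges dominate.

\section{A matching algorithm}
\label{sec:sweep}

In this section we show that Theorem~\ref{thm:lower} is tight up to a constant factor.
A set need not be queried if its value follows from that of a neighbor on the other level.
The algorithm therefore processes the two levels in an interleaved order, in which a typical $k$-set comes after a $(1-\theta)$-fraction of its supersets of size~$k+1$, and a typical $(k+1)$-set comes after a $\theta$-fraction of its subsets of size~$k$.
Such an order is obtained by sorting according to the distance from a random set.

\begin{algo}{Algorithm~S}{Sweep through two levels}
Given membership queries to~$f_H$ for a $k$-uniform hypergraph~$H$, this algorithm labels every set of size~$k$ or~$k+1$ with its value, and it outputs~$H$.
\begin{enumerate}[label={\bfseries S\arabic*.}, leftmargin=9mm, noitemsep, topsep=3pt]
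\item{} [Choose origin] Form a set~$z$ by including each element of~$[n]$ independently with probability $\varphi\coloneqq 1-\theta$.
\item{} [Next set] If all sets of size $k$ and~$k+1$ are labeled, output the $k$-sets with label~1 and terminate.
Otherwise let $x$ be an unlabeled one for which the symmetric difference with~$z$ is smallest.
\item{} [Infer] If $x$ has a superset with label~0, label it~0.
If $x$ has a subset with label~1, label it~1.
\item{} [Query] If $x$ is still unlabeled, query it and label it with the answer.
Go to~S2.
\end{enumerate}
\end{algo}

\begin{theorem}
\label{thm:upper}
Algorithm~\textup{S} always outputs~$H$.
For the random hypergraph~$H$ from Section~\ref{sec:constr}, it makes at most $7aR$ queries in expectation.
\end{theorem}

\begin{proof}
All labels are correct by monotonicity and induction, which proves the first claim.

Let $v$ be a $k$-set.
For every $i\in z\setminus v$, the set $v\cup\{i\}$ is closer to~$z$ than~$v$, so it is labeled before~$v$.
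Hence $v$ is queried only if all these sets are true.
Conditioned on $v\notin H$, the $n-k$ events `$i\in z$ and $v\cup\{i\}$ is false', where $i\in[n]\setminus v$, are independent, as in the proof of Lemma~\ref{lem:border}.
Each of them has probability $\varphi(1-p)^k$.
By~\eqref{eq:pK}, the probability that $v$ is queried is at most
\[
p+\big(1-\varphi(1-p)^k\big)^{n-k}\leq p+e^{-\varphi K}.
\]

Now let $u$ be a $(k+1)$-set.
For every $j\in u\setminus z$, the set $u\setminus\{j\}$ is labeled before~$u$.
Hence $u$ is queried only if none of these sets is an edge.
By~\eqref{eq:p}, this has probability
\[
(1-\theta p)^{k+1}\leq e^{-\theta pk}\leq 2e^{-\theta\Lambda}.
\]
The number of $(k+1)$-sets is
\[
N\,\frac{n-k}{k+1}\leq N\,\frac{K}{k}\,e^{\Lambda}\leq Ne^{\Lambda-K}.
\]
As $\varphi=K/(\Lambda+K)$, we have $\Lambda-K-\theta\Lambda=\varphi\Lambda-K=-\varphi K$.
The expected number of queried $(k+1)$-sets is therefore at most $2Ne^{-\varphi K}$.

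Using~\eqref{eq:pK} and~\eqref{eq:abR}, the expected total number of queries is at most
\[
pN+3Ne^{-\varphi K}
\leq a+3a\,\frac{k}{\Lambda}\Big(\frac{\ln k}{k}\Big)^{1-\theta}
=a+3aR\Big(\frac{\ln k}{\Lambda}\Big)^{1-\theta}.
\]
By~\eqref{eq:KL} we have $(\ln k)/\Lambda\leq 2$, so this is at most $a+6aR\leq 7aR$.
\end{proof}

\subsection{Discussion}

By Theorems~\ref{thm:lower} and~\ref{thm:upper}, the random function~$f_H$, whose border has expected size~$\Theta(a)$, can be learned with $\Theta(aR)$ queries and not with fewer.
For $n=2k$ this amounts to $\Theta(\sqrt{n/\log n})$ queries per border set.
The analysis of Algorithm~S relies on a typical set having logarithmically many exceptional neighbors on the other level, so that one of them is likely to be labeled early.
It says nothing about arbitrary monotone functions.
We do not know whether $\rho(n)=n^{1/2+o(1)}$, or even whether $\rho(n)=o(n)$.

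\end{document}
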